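\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\H{\mathbb{H}}
\def\Rd{\mathbb{R}^d}
\def\Cd{\mathbb{C}^d}
\def\e{\varepsilon}
\def\loc{{\rm loc}}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Resolvent Estimates \\ for the Stokes Operator in $C^1$ Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the $L^q$ resolvent estimates of Geng and Shen for the Stokes operator in bounded and exterior $C^1$ domains, $1<q<\infty$. It rests on the energy identity and a covering argument, and no resolvent problem is solved in a half-space. The proof also shows that the Stokes semigroup is uniformly bounded in two-dimensional exterior $C^1$ domains.

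\medskip

\noindent{\it MR (2020) Subject Classification}: 35Q30.
\end{abstract}

\section{Introduction}

Let $\Omega$ be a domain in $\Rd$, $d\ge2$. Fix $\theta\in(0,\pi/2)$ and put
$$
\Sigma_\theta=\{z\in\C\setminus\{0\}:\ |\arg z|<\pi-\theta\}.
$$
We are concerned with $L^q$ bounds, uniform in $\lambda\in\Sigma_\theta$, for the problem
\begin{equation}\label{eq-0}
\left\{
\begin{aligned}
-\Delta u+\nabla p+\lambda u&=F &\quad&\text{in }\Omega,\\
\dv u&=0 &\quad&\text{in }\Omega,\\
u&=0 &\quad&\text{on }\partial\Omega.
\end{aligned}
\right.
\end{equation}
Our purpose is to give a short proof of the two theorems below. They are due to J. Geng and Z. Shen \cite{GS}, except for the case $d=2$ of \eqref{est-2}, which is left open there.

\begin{thm}\label{main-1}
Suppose that $\Omega\subset\Rd$, $d\ge2$, is a bounded $C^1$ domain, $1<q<\infty$ and $\lambda\in\Sigma_\theta$. For each $F\in L^q(\Omega;\Cd)$, exactly one pair $(u,p)\in W^{1,q}_0(\Omega;\Cd)\times L^q(\Omega;\C)$ with $\int_\Omega p=0$ solves \eqref{eq-0}, and
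\begin{equation}\label{est-0}
(|\lambda|+1)^{1/2}\|\nabla u\|_{L^q(\Omega)}+(|\lambda|+1)\|u\|_{L^q(\Omega)}\le C\|F\|_{L^q(\Omega)}
\end{equation}
with $C=C(d,q,\theta,\Omega)$.
\end{thm}

\begin{thm}\label{main-2}
Suppose that $\Omega\subset\Rd$, $d\ge2$, is an exterior $C^1$ domain, $1<q<\infty$ and $\lambda\in\Sigma_\theta$. For each $F\in L^q(\Omega;\Cd)$, problem \eqref{eq-0} has a solution $(u,p)\in W^{1,q}_0(\Omega;\Cd)\times L^q_{\loc}(\overline\Omega;\C)$, unique up to adding a constant to $p$. If $|\lambda|\ge\delta>0$, then
\begin{equation}\label{est-1}
|\lambda|^{1/2}\|\nabla u\|_{L^q(\Omega)}+|\lambda|\|u\|_{L^q(\Omega)}\le C\|F\|_{L^q(\Omega)}
\end{equation}
with $C=C(d,q,\theta,\delta,\Omega)$. For all $\lambda\in\Sigma_\theta$ one has
\begin{equation}\label{est-2}
|\lambda|\|u\|_{L^q(\Omega)}\le C\|F\|_{L^q(\Omega)}
\end{equation}
with $C=C(d,q,\theta,\Omega)$.
\end{thm}

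For smooth domains these estimates go back to \cite{Solonnikov,Giga,BS,FS}, and to \cite{BV} for small $\lambda$ in a planar exterior domain. In bounded Lipschitz domains they are known for a restricted range of $q$ \cite{Shen-2012,GT}, and for general $F$ some restriction is necessary \cite{Deuring,Shen-2026}. The proof in \cite{GS} follows the scheme of R. Farwig and H. Sohr \cite{FS}. A resolvent problem with prescribed divergence is solved in $\Rd$ and $\Rd_+$ by Fourier multipliers, transferred to graph domains by perturbation, and then localized. Exterior domains require further compactness arguments and Liouville theorems. S. Liang \cite{Liang} extends this scheme to obtain maximal regularity in bounded $C^1$ domains. The results of D. Breit and A. Gaudin \cite{BG}, which cover $C^{1,\alpha}$ domains, also start from formulas in the half-space.

Let $L^q_\sigma(\Omega)$ be the closure in $L^q$ of the space $C^\infty_{0,\sigma}(\Omega)$ of divergence-free test fields. As in \cite{GS}, the Stokes operator is $A_qu=-\Delta u+\nabla p$, defined on the divergence-free $u\in W^{1,q}_0(\Omega;\Cd)$ for which this expression lies in $L^q_\sigma(\Omega)$ for some $p\in L^q_{\loc}(\overline\Omega)$. The two theorems show that $A_q$ is sectorial, which gives the following.

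\begin{cor}
In every bounded or exterior $C^1$ domain in $\Rd$, $d\ge2$, the operator $-A_q$ generates a bounded analytic semigroup on $L^q_\sigma(\Omega)$ for $1<q<\infty$.
\end{cor}

The idea of our proof is as follows. Write
$$
\mu=|\lambda|^{1/2},\qquad \lambda=\omega\mu^2,\qquad Du=(\nabla u,\mu u),
$$
and look at $Du$ on a ball of radius $r$ in which $\partial\Omega$ is absent or almost flat. If $r\ll\mu^{-1}$, then up to a small error in $L^2$ and a term controlled by the data, $Du$ equals $(\nabla v,c)$. Here $c$ is a constant and $v$ solves the stationary Stokes system in a ball or a half-ball. If $r\gg\mu^{-1}$, the same is true with $(0,\nabla P)$, where $P$ is harmonic and satisfies the Neumann condition on the flat boundary. Both limiting fields are bounded, and this is what a covering argument needs to pass from $L^2$ to $L^q$. The radii in between lie in an interval whose endpoints have a bounded ratio. They can be skipped at the cost of a constant.

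The outcome is a single inequality (Theorem \ref{thm-K}), valid for $q>2$ and all $\lambda\in\Sigma_\theta$, which bounds $Du$ in $L^q$ by the data and the norm of $Du$ in $L^2+L^q$. Both main theorems follow from it and the energy estimate. We need no Fourier multipliers, no resolvent problem with prescribed divergence, no iteration in $q$, no approximation by smooth domains and no Liouville theorem. Neither the Helmholtz decomposition nor the stationary $W^{1,q}$ estimate in $C^1$ domains is assumed.

The general method is not new. Deriving $L^q$ bounds from $L^2$ approximation is due to L. Caffarelli and I. Peral \cite{CP}. We use it in a form close to \cite{Shen-2005}, with compactness at an almost flat boundary as in \cite{BW} and an exit-time covering as in \cite{AM}. It has been applied to the stationary Stokes system, for instance in \cite{BSo,DK}. Shen \cite{Shen-2012} applied it to \eqref{eq-0} in Lipschitz domains, with layer potentials and Rellich estimates as input. Treating large and small scales separately, and truncating the maximal function, are ideas from homogenization; see \cite{AL,AKM,Zhuge,HPZ}. What we add is the observation that the two parameter-free limits above suffice for \eqref{eq-0}, together with the treatment of exterior domains in Section \ref{section-E}.

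Section \ref{section-F} identifies the two limits, and Section \ref{section-K} contains the covering argument. Theorems \ref{main-1} and \ref{main-2} are proved in Sections \ref{section-B} and \ref{section-E}.

We close the introduction with notation and the standard facts to be used. We write $B_r=B(0,r)$, $q'=q/(q-1)$, and $\|\cdot\|_q$ for the norm of $L^q(\Rd)$. Functions on a subdomain are extended by zero unless we say otherwise, and dot products are bilinear. An exterior domain is a connected open set with compact complement. Let
$$
V_q(\Omega)=\{u\in W^{1,q}_0(\Omega;\Cd):\dv u=0\},\qquad
a(u,\varphi)=\int\nabla u\cdot\nabla\varphi+\lambda\int u\cdot\varphi .
$$
For data $G=(f,g)$ with values in $\C^{d\times d}\times\Cd$, we consider the equation
\begin{equation}\label{eq-G}
-\Delta u+\nabla p+\lambda u=\mu g-\dv f,
\end{equation}
whose weak form, for divergence-free $\varphi$, is
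\begin{equation}\label{weak}
a(u,\varphi)=\int G\cdot D\varphi .
\end{equation}
Problem \eqref{eq-0} is the case $G=(0,F/\mu)$. Since
\begin{equation}\label{sector}
|s+\omega t|\ge\sin(\theta/2)\,(s+t)\qquad\text{for }s,t\ge0,
\end{equation}
we have $|a(u,\overline u)|\ge\sin(\theta/2)\|Du\|_2^2$. Hence, for $G\in L^2(\Omega)$, the Lax--Milgram theorem gives a unique $u\in V_2(\Omega)$ satisfying \eqref{weak} for all $\varphi\in V_2(\Omega)$. This is the \emph{energy solution}, and
\begin{equation}\label{energy}
\|Du\|_2\le C(\theta)\|G\|_2 .
\end{equation}
Apart from standard results of real analysis and Sobolev spaces, we use three textbook facts. None of them involves $\lambda$.

\begin{itemize}
\item[(F1)] (Bogovski\u{\i}; \cite[Section III.3]{Galdi}.) Let $O$ be a bounded Lipschitz domain and $1<q<\infty$. Every $h\in L^q(O)$ of mean zero is the divergence of some $b\in W^{1,q}_0(O;\Cd)$ with $\|b\|_{W^{1,q}(O)}\le C\|h\|_{L^q(O)}$. By duality, every element of $W^{-1,q}(O;\Cd)$ that vanishes on $V_{q'}(O)$ is the gradient of a function in $L^q(O)$, and
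$$
\Big\|p-\fint_Op\Big\|_{L^q(O)}\le C\|\nabla p\|_{W^{-1,q}(O)}\qquad\text{for all }p\in L^q(O).
$$
If $O\subset B_2$ is star-shaped with respect to a ball of radius $1/4$, then $C=C(d,q)$.

\item[(F2)] (\cite[Section III.4]{Galdi}.) If $\Omega$ is a bounded or exterior Lipschitz domain, then $C^\infty_{0,\sigma}(\Omega)$ is dense in $V_q(\Omega)$ for $1<q<\infty$.

\item[(F3)] ($L^2$ regularity theory and Sobolev imbedding; \cite[Sections IV.4, IV.5]{Galdi}.) Let $O$ be $B_2$ or $B_2^+=B_2\cap\{x_d>0\}$. Let $(u,p)\in W^{1,2}(O)\times L^2(O)$ solve $-\Delta u+\nabla p=0$, $\dv u=0$ in $O$, with $u=0$ on the flat part of $\partial O$ in the second case. Then
$$
\|\nabla u\|_{L^\infty(O\cap B_1)}\le C(d)\big\{\|u\|_{W^{1,2}(O)}+\|p\|_{L^2(O)}\big\}.
$$
\end{itemize}

\section{A ball with an almost flat boundary}\label{section-F}

Let $0<\kappa\le1/10$. We call $O$ \emph{$\kappa$-flat} if either $O=B_2$, or
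$$
O=B_2\cap\H_\psi,\qquad \H_\psi=\{x_d>\psi(x')\},\qquad \psi(0)=0,\quad\|\nabla\psi\|_\infty\le\kappa .
$$
Such a set is star-shaped with respect to $B(e_d,1/4)$. Indeed, $|\psi|\le1/5$ for $|x'|\le2$, and a segment from $x\in O$ to this ball either stays above the height $1/5$ or rises more steeply than the graph. Thus (F1) holds in $O$ with a uniform constant.

This section is devoted to the following theorem.

\begin{thm}\label{thm-F}
There is $N=N(d)$ such that for every $\e>0$ one can find $\kappa=\kappa(d,\theta,\e)\in(0,1/10]$ with the following property. Let $O$ be $\kappa$-flat, and let $\lambda\in\Sigma_\theta$ satisfy
$$
\mu\le\kappa\quad\text{or}\quad\mu\ge\kappa^{-1}.
$$
Suppose that $u\in W^{1,2}(B_2;\Cd)$ is divergence free, vanishes in $B_2\setminus O$, and satisfies \eqref{weak} for all $\varphi\in V_2(O)$. If $\|Du\|_{L^2(B_2)}\le1$ and $\|G\|_{L^2(B_2)}\le\kappa$, then
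$$
\int_{B_1}\big(|Du|^2-N\big)_+\le\e .
$$
\end{thm}

\begin{proof}
By (F1), equation \eqref{eq-G} holds in $O$ with a pressure satisfying
\begin{equation}\label{F-1}
\|p\|_{L^2(O)}\le C(d)(1+\mu).
\end{equation}
Fix $\eta\in C_0^\infty(B_2)$ with $\eta\ge0$ and $\eta=1$ in $B_1$. Testing \eqref{eq-G} with $\eta\overline u\in W^{1,2}_0(O)$ gives
\begin{equation}\label{F-2}
\int\eta\big(|\nabla u|^2+\omega|\mu u|^2\big)
=\int p\,\nabla\eta\cdot\overline u-\int(\nabla\eta\cdot\nabla)u\cdot\overline u+\int G\cdot D(\eta\overline u).
\end{equation}

Consider any sequence $(O_k,\lambda_k,u_k,G_k)$ that satisfies the hypotheses with $\kappa=\kappa_k\to0$, and write $Du_k=(\nabla u_k,\mu_ku_k)$. We claim that
\begin{equation}\label{claim}
\text{a subsequence of $Du_k$ converges in $L^2(B_1)$ to a field $U$ with $|U|\le C_0(d)$.}
\end{equation}
With $N=C_0^2$, the claim gives $\int_{B_1}(|Du_k|^2-N)_+\to0$ along that subsequence. The theorem then follows by contradiction.

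We pass to subsequences freely. We may assume that $\omega_k\to\omega$, that $\mu_k$ tends to $0$ or to $\infty$, and that the $O_k$ are all equal to $B_2$ or all of graph type. Put $O_\infty=B_2$ or $B_2^+$ accordingly. Then $1_{O_k}\to1_{O_\infty}$ a.e., and each compact subset of $O_\infty$ lies in $O_k$ for large $k$.

If $O_k=B_2$, we may also assume that $u_k$ has mean zero. Indeed, constants are orthogonal to $V_2(B_2)$, so subtracting the mean preserves the hypotheses, and it changes $Du_k$ by a constant of size at most $|B_2|^{-1/2}$. If $O_k$ is of graph type, then $u_k=0$ in $B(-e_d,1/4)$. In either situation, Poincar\'e's inequality gives $\|u_k\|_{W^{1,2}(B_2)}\le C(d)$. The last term of \eqref{F-2} therefore tends to zero.

\medskip

Case (1): $\mu_k\to0$. By \eqref{F-1} and Rellich's theorem, we may assume that $p_k\to p$ weakly in $L^2(B_2)$, and that $u_k\to u$ weakly in $W^{1,2}(B_2)$ and strongly in $L^2(B_2)$. The limit $u$ is divergence free, vanishes in $B_2\setminus O_\infty$, and solves $-\Delta u+\nabla p=0$ in $O_\infty$. By (F3), $|\nabla u|\le C(d)$ in $B_1$.

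The pair $(u,p)$ satisfies \eqref{F-2} with $\mu=0$ and $G=0$. Since $u_k\to u$ strongly in $L^2$, the right-hand side of \eqref{F-2} passes to the limit. As $\mu_ku_k\to0$ in $L^2$, we obtain $\int\eta|\nabla u_k|^2\to\int\eta|\nabla u|^2$. Together with the weak convergence, this gives $Du_k\to(\nabla u,0)$ in $L^2(B_1)$.

\medskip

Case (2): $\mu_k\to\infty$. Now $u_k\to0$ in $L^2(B_2)$. Put $w_k=\mu_ku_k$ and $P_k=p_k/\mu_k$. Both are bounded in $L^2(B_2)$, so we may assume that they converge weakly, to $w$ and $P$. The field $w$ is divergence free in $B_2$ and vanishes outside $O_\infty$. Dividing \eqref{eq-G} by $\mu_k$, we find
\begin{equation}\label{F-3}
\|\nabla P_k+\omega_kw_k\|_{W^{-1,2}(O_k)}
=\|g_k+\mu_k^{-1}\dv(\nabla u_k-f_k)\|_{W^{-1,2}(O_k)}\to0 .
\end{equation}
Hence $\nabla P=-\omega w$ in $O_\infty$, and so $\int_{O_\infty}\nabla P\cdot\nabla\zeta=0$ for all $\zeta\in C_0^\infty(B_2)$. If $O_\infty=B_2^+$, redefine $P$ in the lower half-ball by even reflection. In either situation, $P\in W^{1,2}(B_2)$ is harmonic in $B_2$ and $\|\nabla P\|_{L^2(B_2)}\le\sqrt2$. Thus $|w|\le C(d)$ in $B_1$.

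The fields $1_{O_k}(\omega_kw_k+\nabla P)$ tend to zero weakly in $L^2(B_2)$, hence strongly in $W^{-1,2}(B_2)$. With \eqref{F-3}, this gives $\|\nabla(P_k-P)\|_{W^{-1,2}(O_k)}\to0$. By (F1) there are constants $c_k$ such that
$$
\|P_k-P-c_k\|_{L^2(O_k)}\to0 .
$$
Since $w_k$ and $w$ are divergence free in $B_2$, and $w_k=0$ outside $O_k$, it follows that
$$
\int p_k\nabla\eta\cdot\overline{u_k}
=\int(P_k-c_k)\nabla\eta\cdot\overline{w_k}
\to\int P\,\nabla\eta\cdot\overline w
=-\int\eta\nabla P\cdot\overline w
=\omega\int\eta|w|^2 .
$$
The other two terms on the right of \eqref{F-2} tend to zero. By weak convergence, $\int\eta|w_k|^2=\int\eta|w|^2+\int\eta|w_k-w|^2+o(1)$. Therefore \eqref{F-2} becomes
$$
\int\eta|\nabla u_k|^2+\omega_k\int\eta|w_k-w|^2\to0 .
$$
By \eqref{sector}, both integrals tend to zero. So $Du_k\to(0,w)$ in $L^2(B_1)$, and \eqref{claim} is proved.
\end{proof}

\section{The whole space and a general $C^1$ domain}\label{section-K}

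We now derive the inequality on which both main theorems rest.

\begin{thm}\label{thm-K}
Let $2<q<\infty$ and $\lambda\in\Sigma_\theta$. Let $u$ be the energy solution in $\Omega$ with data $G\in L^2(\Omega)\cap L^q(\Omega)$. If $\Omega$ is a bounded or exterior $C^1$ domain, then for every $U\in L^2(\Rd)\cap L^q(\Rd)$,
\begin{equation}\label{K-0}
\|Du\|_q\le C\big\{\|G\|_q+\|U\|_q+\|Du-U\|_2\big\},
\end{equation}
where $C=C(d,q,\theta,\Omega)$. If $\Omega=\Rd$, then
\begin{equation}\label{K-00}
\|Du\|_q\le C(d,q,\theta)\|G\|_q .
\end{equation}
\end{thm}

For $h\ge0$ and $\alpha>0$, define the truncated maximal function
$$
M_\alpha h(x)=\sup_{r\ge\alpha}\fint_{B(x,r)}h .
$$
It increases to the Hardy--Littlewood maximal function $Mh$ as $\alpha\downarrow0$. For $\alpha\le\beta$ and $1<s<\infty$ we have
\begin{equation}\label{M}
M_\alpha h\le(\beta/\alpha)^dM_\beta h
\qquad\text{and}\qquad
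\|M_\alpha h\|_s\le C\alpha^{-d/s'}\|h\|_1 .
\end{equation}
The first inequality is immediate. The second follows from $M_\alpha h\le C\alpha^{-d}\|h\|_1$ and the weak $(1,1)$ bound for $M$.

The next lemma is a version of the argument in \cite{CP,Shen-2005} for a prescribed range of radii.

\begin{lemma}\label{lemma-R}
Given $1<s<\infty$ and $L>0$, there are $\e_0>0$ and $C$, depending only on $d$, $s$ and $L$, for which the following holds. Let $h\in L^1(\Rd)$ and $\gamma\in L^1(\Rd)\cap L^s(\Rd)$ be nonnegative, and let $0<\alpha<\beta$. Suppose that for every ball $B$ with radius in $[\alpha,\beta]$ and every $t>0$,
\begin{equation}\label{R-0}
\fint_{8B}(h+\gamma)\le t\quad\Longrightarrow\quad\fint_B(h-Lt)_+\le\e_0t .
\end{equation}
Then
$$
\|M_\alpha h\|_s\le C\big\{\|M_\beta h\|_s+\|\gamma\|_s\big\}.
$$
\end{lemma}

\begin{proof}
Put $H=h+\gamma$, fix $t>0$, and let
$$
E=\{M_\alpha h>(L+1)t\}\cap\{M_\beta H<5^{-d}t\}.
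$$
For $x\in E$, choose $r_x\ge\alpha$ with $\fint_{B(x,r_x)}h>(L+1)t$. Let $\rho_x$ be the largest radius with $\fint_{B(x,\rho_x)}H\ge t$; it exists because $H\in L^1$. Then $\rho_x\ge r_x$. Also $\rho_x<\beta/5$, since $M_{\beta/5}H(x)<t$ by \eqref{M}.

By Vitali's lemma, the family $\{B(x,\rho_x)\}_{x\in E}$ contains disjoint balls $B^i$ such that each member of the family lies in some $5B^i$. The maximality of the radii gives $\fint_{40B^i}H\le t$, so \eqref{R-0} applies to $5B^i$. Thus the function $e=(h-Lt)_+1_{\cup_i5B^i}$ satisfies
$$
\|e\|_1\le5^d\e_0t\sum_i|B^i| .
$$
For $x\in E$ we have $\fint_{B(x,r_x)}e>t$. The weak $(1,1)$ bound therefore gives $|E|\le C\e_0\sum_i|B^i|$. On each $B^i$ we have $M_\alpha H\ge2^{-d}t$. Hence
$$
|\{M_\alpha h>(L+1)t\}|\le C\e_0\,|\{M_\alpha H\ge2^{-d}t\}|+|\{M_\beta H\ge5^{-d}t\}| .
$$
Multiply by $t^{s-1}$, integrate over $t>0$, and use $\|M\gamma\|_s\le C\|\gamma\|_s$. This yields
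$$
\|M_\alpha h\|_s^s\le C\e_0\|M_\alpha h\|_s^s+C\|M_\beta h\|_s^s+C\|\gamma\|_s^s
$$
for $\e_0\le1$, with $C=C(d,s,L)$. The left-hand side is finite by \eqref{M}, so it suffices to take $\e_0$ with $C\e_0\le1/2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-K}]
Let $s=q/2$ and $L=|B_8|N$, with $N$ from Theorem \ref{thm-F}. Take $\e_0$ from Lemma \ref{lemma-R}, and then $\kappa$ from Theorem \ref{thm-F} with $\e=24^{-d}\e_0$. These numbers depend only on $d$, $q$ and $\theta$. Since $\partial\Omega$ is compact and $C^1$, there is $r_0>0$ such that for each $z\in\partial\Omega$, after a rotation, $\Omega$ coincides in $B(z,6r_0)$ with a set $z+\H_\psi$, where $\psi(0)=0$ and $\|\nabla\psi\|_\infty\le\kappa$. If $\Omega=\Rd$, let $r_0>0$ be arbitrary. Put
$$
h=|Du|^2,\qquad\gamma=\kappa^{-2}|G|^2 .
$$

Step 1. We check \eqref{R-0} for $B=B(x,r)$, provided that $r\le r_0$ and either $r\le\kappa/(3\mu)$ or $r\ge1/(\kappa\mu)$.

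If $2B$ does not meet $\Omega$, then $h=0$ in $B$. If $2B\subset\Omega$, let $z=x$ and $\rho=r$. Otherwise, pick $z\in\partial\Omega\cap2B$ and let $\rho=3r$. In the last two cases, $B\subset B(z,\rho)$ and $B(z,2\rho)\subset8B$. Suppose that $\fint_{8B}(h+\gamma)\le t$, and rescale by setting
$$
\widetilde u(y)=\frac{u(z+\rho y)}{\rho\,(|B_8|t)^{1/2}},\qquad
\widetilde G(y)=\frac{G(z+\rho y)}{(|B_8|t)^{1/2}},\qquad
\widetilde\lambda=\rho^2\lambda .
$$
With $D\widetilde u=(\nabla\widetilde u,\rho\mu\widetilde u)$, we have $|D\widetilde u(y)|^2=h(z+\rho y)/(|B_8|t)$ and
$$
\int_{B_2}\big(|D\widetilde u|^2+\kappa^{-2}|\widetilde G|^2\big)\le1 .
$$
Moreover, $\rho\mu\le\kappa$ or $\rho\mu\ge\kappa^{-1}$. After a rotation, Theorem \ref{thm-F} applies and gives
$$
\int_B(h-Lt)_+\le\rho^d|B_8|\,t\e\le\e_0t|B| .
$$

Step 2. We skip the remaining radii.

Let $r_1=\min\{r_0,\kappa/(3\mu)\}$ and $r_2=\min\{r_0,1/(\kappa\mu)\}$, so that $1\le r_2/r_1\le3\kappa^{-2}$. For $0<\alpha<r_1$,
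$$
\begin{aligned}
\|M_\alpha h\|_s&\le C\big\{\|M_{r_1}h\|_s+\|\gamma\|_s\big\},\\
\|M_{r_1}h\|_s&\le(3\kappa^{-2})^d\|M_{r_2}h\|_s,\\
\|M_{r_2}h\|_s&\le C\big\{\|M_{r_0}h\|_s+\|\gamma\|_s\big\}.
\end{aligned}
$$
The middle line is \eqref{M}. The other two follow from Step 1 and Lemma \ref{lemma-R}, the last being trivial if $r_2=r_0$. Letting $\alpha\to0$ and using $h\le Mh$, we obtain
\begin{equation}\label{K-1}
\|Du\|_q^2\le C(d,q,\theta)\big\{\|M_{r_0}h\|_s+\|G\|_q^2\big\}.
\end{equation}
Since $h\le2|U|^2+2|Du-U|^2$, the maximal theorem and \eqref{M} give
$$
\|M_{r_0}h\|_s\le C\|U\|_q^2+Cr_0^{-d/s'}\|Du-U\|_2^2 .
$$
This proves \eqref{K-0}. For $\Omega=\Rd$, take $U=0$ and let $r_0\to\infty$ to get \eqref{K-00}.
\end{proof}

\section{Bounded domains and the proof of Theorem \ref{main-1}}\label{section-B}

Existence, uniqueness and the range $q<2$ follow from a routine duality argument, which is also used in \cite{GS}. We state it once for both kinds of domain.

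\begin{lemma}\label{lemma-D}
Let $\Omega$ be a bounded or exterior $C^1$ domain, $\lambda\in\Sigma_\theta$, $1<q<\infty$ and $m=\max\{q,q'\}$. Assume that the energy solutions satisfy $\|Du\|_m\le K\|G\|_m$ for all $G\in C_0^\infty(\Omega)$. Then for each $G\in L^q(\Omega)$, exactly one $u\in V_q(\Omega)$ solves \eqref{eq-G} in $\Omega$ for some distribution $p$, and
\begin{equation}\label{D-0}
\|Du\|_q\le K\|G\|_q .
\end{equation}
The pressure belongs to $L^q_{\loc}(\overline\Omega)$ and is unique up to a constant. If $G\in C_0^\infty(\Omega)$, then $u$ is the energy solution.
\end{lemma}

\begin{proof}
Let $u,u^*$ be the energy solutions with data $G,G^*\in C_0^\infty(\Omega)$. The form $a$ is symmetric, so
\begin{equation}\label{D-1}
\int G^*\cdot Du=a(u,u^*)=\int G\cdot Du^* .
\end{equation}
By duality, the assumed bound holds for both exponents $q$ and $q'$. In particular, $u$ lies in $W^{1,q}(\Rd)$ and vanishes outside $\Omega$, so $u\in V_q(\Omega)$. Approximating $G\in L^q(\Omega)$ by test functions, we obtain $u\in V_q(\Omega)$ satisfying \eqref{D-0}, and \eqref{weak} for $\varphi\in C^\infty_{0,\sigma}(\Omega)$. By (F2), \eqref{weak} holds for all $\varphi\in V_{q'}(\Omega)$. Applying (F1) in $\Omega\cap B_R$ for all large $R$ gives $p\in L^q_{\loc}(\overline\Omega)$. The same construction works with $q'$ in place of $q$.

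Suppose that $u\in V_q(\Omega)$ solves \eqref{eq-G} with $G=0$. By (F2), $a(u,\varphi)=0$ for all $\varphi\in V_{q'}(\Omega)$. Take for $\varphi$ the solution just constructed with data $G^*\in L^{q'}(\Omega)$. Then $\int G^*\cdot Du=a(\varphi,u)=0$ for every such $G^*$. Hence $u=0$, and $p$ is constant.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main-1}]
Let $m>2$ and $G\in C_0^\infty(\Omega)$. By \eqref{K-0} with $U=0$, \eqref{energy} and the boundedness of $\Omega$,
$$
\|Du\|_m\le C\big\{\|G\|_m+\|G\|_2\big\}\le C\|G\|_m .
$$
For $m=2$ this bound is \eqref{energy}. So Lemma \ref{lemma-D} applies for every $1<q<\infty$, with $K$ independent of $\lambda$. It gives existence and uniqueness.

If $|\lambda|\ge1$, then \eqref{est-0} follows from \eqref{D-0} with $G=(0,F/\mu)$. If $|\lambda|<1$, integrate $F$ in the variable $x_1$ to write $F=-\dv f$ with $\|f\|_{L^q(\Omega)}\le\operatorname{diam}(\Omega)\|F\|_q$. Then \eqref{D-0} with $G=(f,0)$ gives $\|\nabla u\|_q\le C\|F\|_q$, and Poincar\'e's inequality completes the proof of \eqref{est-0}.
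\end{proof}

\section{Exterior domains and the proof of Theorem \ref{main-2}}\label{section-E}

Let $\Omega$ be an exterior $C^1$ domain, and fix $R$ with $\Rd\setminus\Omega\subset B_R$. We compare the solution in $\Omega$ with the solution in $\Rd$.

\begin{lemma}\label{lemma-E}
Let $2<q<\infty$, $\lambda\in\Sigma_\theta$ and $G\in C_0^\infty(\Omega)$. Let $u$ and $v$ be the energy solutions with data $G$ in $\Omega$ and in $\Rd$, respectively, and put $w=u-v$. Then
\begin{equation}\label{E-0}
\|Dw\|_2+\|Dw\|_q\le C\big\{\|G\|_q+\|v\|_{L^2(B_{2R})}\big\},
\end{equation}
where $C=C(d,q,\theta,\Omega)$.
\end{lemma}

\begin{proof}
Choose $\eta\in C_0^\infty(B_{2R})$ with $\eta=1$ in $B_R$. Since $\int v\cdot\nabla\eta=0$, (F1) gives $b\in W^{1,2}_0(B_{2R}\setminus\overline{B_R};\Cd)$ with $\dv b=v\cdot\nabla\eta$ and $\|b\|_{W^{1,2}}\le C\|v\|_{L^2(B_{2R})}$. The field $z=\eta v-b$ is divergence free and equals $v$ in $B_R$. By \eqref{K-00},
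$$
\|Dz\|_2\le C\big\{\|Dv\|_{L^2(B_{2R})}+\|v\|_{L^2(B_{2R})}\big\}\le C\big\{\|G\|_q+\|v\|_{L^2(B_{2R})}\big\}.
$$
Now $\varphi=w+z$ belongs to $V_2(\Omega)$. Since $u$ and $v$ have the same data, $a(w,\overline\varphi)=0$, that is, $a(\varphi,\overline\varphi)=a(z,\overline\varphi)$. By \eqref{sector}, $\|D\varphi\|_2\le C\|Dz\|_2$, which bounds $\|Dw\|_2$. Finally, \eqref{K-0} with $U=Dv$ and \eqref{K-00} give
$$
\|Dw\|_q\le\|Du\|_q+\|Dv\|_q\le C\big\{\|G\|_q+\|Dw\|_2\big\}. \qedhere
$$
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main-2}]
We keep the notation of Lemma \ref{lemma-E}.

Step 1. Existence, uniqueness and \eqref{est-1}.

Let $q>2$ and $|\lambda|\ge\delta$. By \eqref{K-00},
$$
\|v\|_{L^2(B_{2R})}\le C\|v\|_q\le C\delta^{-1/2}\|G\|_q .
$$
Hence \eqref{K-00} and \eqref{E-0} give $\|Du\|_q\le C\|G\|_q$, with $C$ depending also on $\delta$. For $q=2$ this is \eqref{energy}. Lemma \ref{lemma-D}, with $G=(0,F/\mu)$, now yields the assertions for all $1<q<\infty$.

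\medskip

Step 2. The estimate \eqref{est-2}.

By Step 1 and density, we may assume that $\mu\le1$ and $F\in C_0^\infty(\Omega;\Cd)$. First let $q>d$. We use two Gagliardo--Nirenberg inequalities in $\Rd$ \cite{Nirenberg}:
$$
\|v\|_\infty\le C\|v\|_q^{1-d/q}\|\nabla v\|_q^{d/q},\qquad
\|w\|_q\le C\|w\|_2^{2/q}\|\nabla w\|_d^{1-2/q}.
$$
Put $J=\mu^{d/q-1}\|G\|_q$, and note that $J\ge\|G\|_q$. The first inequality and \eqref{K-00} give $\|v\|_\infty\le CJ$. Since $2\le d<q$, Lemma \ref{lemma-E} and H\"older's inequality then give
$$
\mu\|w\|_2+\|\nabla w\|_d\le CJ .
$$
By the second inequality,
$$
\mu\|w\|_q\le C\mu^{1-2/q}J=C\mu^{(d-2)/q}\|G\|_q\le C\|G\|_q .
$$
Also $\mu\|v\|_q\le C\|G\|_q$ by \eqref{K-00}. Taking $G=(0,F/\mu)$, we obtain \eqref{est-2} for $q>d$.

For $q=2$, \eqref{est-2} follows from \eqref{energy}. The Riesz--Thorin theorem, applied to the map $F\mapsto\lambda u$, gives it for $2\le q<\infty$. This map is symmetric by \eqref{D-1}, so the range $1<q<2$ follows by duality.
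\end{proof}

\end{document}
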